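\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\CONGEST}{\mathsf{CONGEST}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\maj}{\operatorname{maj}}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\reach}{\operatorname{Reach}}
\newcommand{\Expect}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{Pr}}
\newcommand{\Remove}[1]{\textsf{Remove}-#1}

\title{Distributed Expander Decomposition with Optimal Conductance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\bf Abstract}\end{center}

An $(\epsilon,\phi)$-expander decomposition splits a graph into clusters of conductance at least $\phi$ by removing at most an $\epsilon$ fraction of the edges. The best conductance that can be guaranteed on all $n$-vertex graphs is $\Theta(\epsilon/\log n)$. Known fast distributed algorithms miss this value by a polylogarithmic factor, and the best sequential polynomial-time algorithm misses it by a factor of $O(\log\log n)$.

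We give a randomized $\CONGEST$ algorithm that attains the optimal conductance $\phi=\Theta(\epsilon/\log n)$ in $2^{O(\sqrt{\phi^{-1}\log\phi^{-1}})}$ rounds. For example, a $(0.01,\Omega(1/\log n))$-expander decomposition takes $2^{O(\sqrt{\log n\log\log n})}$ rounds. The number of rounds is $n^{o(1)}$ for every $\epsilon=\omega(\log\log n/\log n)$. We know of no earlier algorithm that reaches the optimal conductance on general graphs in $o(n)$ rounds, even for constant $\epsilon$.

The main tool is a way to test an exponentially large list of approximate cuts at once. We design a cut improvement algorithm whose output at a vertex depends on few other vertices, chosen independently of the cut being improved. A leader can then predict its outcome on the whole list from one small sample of the graph. This step uses the unlimited local computation that the model allows.

\section{Introduction}\label{sec:intro}

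This paper asks how good an \emph{expander decomposition} can be when it has to be computed in few rounds of the $\CONGEST$ model. Such a decomposition removes a small fraction of the edges so that every remaining cluster has high conductance. Cutting sparse cuts recursively, as in Kannan, Vempala, and Vetta~\cite{KVV04}, shows that removing an $\epsilon$ fraction suffices for conductance $\Omega(\epsilon/\log n)$. The hypercube shows that the logarithm is necessary~\cite{AALG18}. The existence proof calls an exact sparsest cut oracle. When an approximation algorithm takes its place, the approximation ratio shows up in the conductance.

Chang, Pettie, and Zhang~\cite{CPZ19} brought expander decompositions to distributed computing. Chang and Saranurak~\cite{CS19} gave the first distributed construction that covers the whole graph: for any positive integer $k$, it has conductance $\phi=(\epsilon/\log n)^{2^{O(k)}}$ and takes $O(n^{2/k}\poly(1/\phi,\log n))$ rounds. Later work reduced the number of rounds to $\poly(1/\epsilon,\log n)$~\cite{CS20} and raised the conductance to $\epsilon/\poly\log n$~\cite{CMPS25}. The gap to the existential bound has remained open. We close it with a subpolynomial number of rounds, for all $\epsilon$ from a constant down to almost $1/\log n$.

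\paragraph{The $\CONGEST$ Model.}
The network is a simple undirected graph $G=(V,E)$ on $n\ge2$ vertices with distinct $O(\log n)$-bit identifiers. All vertices know $n$ and $\epsilon$. In each synchronous round, a vertex does an arbitrary amount of local computation, using private random bits, and sends $O(\log n)$ bits over each incident edge. An event holds \emph{with high probability} (w.h.p.) if it fails with probability at most $n^{-C}$, where the constant $C$ can be made as large as we wish.

\paragraph{Terminology.}
Logarithms are to base $2$. Degrees always refer to the input graph $G$, and $\vol(S)=\sum_{v\in S}\deg(v)$. For $S\subseteq U\subseteq V$, let $\partial_U S=E(S,U\setminus S)$ be the set of edges between $S$ and $U\setminus S$. As in~\cite{CS19}, $G\{U\}$ is the induced subgraph $G[U]$ with self loops added to restore the original degrees. Its \emph{conductance} is
\[
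\Phi(G\{U\})=\min\left\{\frac{|\partial_U S|}{\vol(S)}\ :\ S\subseteq U,\ 0<\vol(S)\le \frac{\vol(U)}{2}\right\},
\]
with the value $1$ for a single vertex. A lower bound on this quantity is also a lower bound on the conductance of $G[U]$.

\paragraph{Expander Decomposition.}
A partition $V=V_1\cup\dots\cup V_x$ is an \emph{$(\epsilon,\phi)$-expander decomposition} if
\begin{itemize}
\item $\Phi(G\{V_i\})\ge\phi$ for every $i$, and
\item at most $\epsilon|E|$ edges have their endpoints in different parts.
\end{itemize}
Our main result is the following.

\begin{theorem}\label{thm:main}
For every $\epsilon\in(0,1)$, there is a $\CONGEST$ algorithm that w.h.p.\ finds an $(\epsilon,\phi)$-expander decomposition with $\phi=\Theta(\epsilon/\log n)$ in
\[
2^{O\left(\sqrt{\phi^{-1}\log\phi^{-1}}\right)}
\]
rounds. The hidden constants depend on neither $\epsilon$ nor the graph.
\end{theorem}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:decomp}. For constant $\epsilon$ the bound is $2^{O(\sqrt{\log n\log\log n})}$, which is the overhead of the expander routing algorithm of Ghaffari, Kuhn, and Su~\cite{GKS17}. The round bound of~\cite{CS19} is $n^{\Omega(1/\log\log n)}$ for every choice of $k$. Hence, for $\epsilon\ge\log^{-c}n$ with any constant $c<1$, Theorem~\ref{thm:main} improves on~\cite{CS19} in conductance and in rounds at the same time.

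The conductance is optimal for each value of $\epsilon$. This follows from the known hypercube example by padding, and we include the argument in Section~\ref{sec:optimal}.

\begin{theorem}\label{thm:lower}
For every $\epsilon\in(0,1)$ there are arbitrarily large graphs in which every $(\epsilon,\phi)$-expander decomposition has $\phi\le 9\epsilon/\log n$.
\end{theorem}

Theorem~\ref{thm:main} has three limitations. It uses more rounds than the algorithms of~\cite{CS20,CMPS25}, which have lower conductance. For $\epsilon=O(\log\log n/\log n)$, its bound gives nothing beyond collecting the graph at one vertex. Finally, the leader of a cluster performs an exhaustive search whose length is exponential in the number of rounds, so we do not obtain a sequential polynomial-time algorithm.

\subsection{Prior Work on Expander Decomposition}

Call $\epsilon/\phi$ the \emph{overhead} of a decomposition, so that the optimal overhead is $\Theta(\log n)$.

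Among fast sequential algorithms, Saranurak and Wang~\cite{SW19} obtained overhead $O(\log^3n)$. Agassy, Dorfman, and Kaplan~\cite{ADK23} reduced it to $O(\log^2n)$, a bound that Vaughn~\cite{Vau26} achieves with a better running time. Henzinger, M\"unk, and R\"acke~\cite{HMR26} obtain $O(\log^{3/2}n)$ in time $\tilde O(|E|+n^{1+\kappa})$ for any small constant $\kappa>0$. With arbitrary polynomial time, Bansal, Jambulapati, and Saranurak~\cite{BJS26} reached $\log^{1+o(1)}n$, and Anand~\cite{Ana26} reached $O(\log n\log\log n)$. The last two results hold for the stronger notion of flow expansion. Removing the factor $\log\log n$ is left open in~\cite{Ana26}.

In $\CONGEST$, the decomposition of~\cite{CPZ19} sets aside a subgraph of low arboricity, which~\cite{CS19} avoids. Chang and Saranurak~\cite{CS20} later achieved $\phi=\poly(\epsilon/\log n)$ in $\poly(1/\epsilon,\log n)$ rounds, and gave a deterministic algorithm with subpolynomial losses. Chen, Meierhans, Probst Gutenberg, and Saranurak~\cite{CMPS25} achieved polylogarithmic overhead in $\tilde O(1/\phi^4)$ rounds.

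\subsection{Technical Overview}\label{sec:overview}

We first fix notation for the rest of the paper. Let $C_1$ be the absolute constant specified in Appendix~\ref{app:cheap}, and let $C_0$ be a sufficiently large constant, chosen after $C_1$. For an integer $p\ge C_0\log n$, put
\[
\phi=1/p,\qquad b=\left\lceil200\sqrt{p\log p}\,\right\rceil,\qquad B=2^b .
\]
Since $C_0$ is large, we have $p^{20}\le B$ and $b^4\le p^3$. We will construct clusters of conductance $\phi/4$ in $B^{O(1)}$ rounds.

For overhead $O(\log n)$ we do not need a constant-factor approximation of the sparsest cut. Cutting off a small set makes more progress per vertex, so a small set may have a proportionally larger boundary. This accounting goes back to Seymour~\cite{Sey95} and is used in~\cite{BJS26,Ana26}.

\begin{definition}\label{def:cheap}
A set $S\subseteq U$ is \emph{cheap} in $U$ if $0<\vol(S)\le\frac34\vol(U)$ and
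\[
|\partial_US|\le C_1\,\phi\,\vol(S)\log\frac{\vol(U)}{\vol(S)} .
\]
It is \emph{sparse} in $U$ if $0<\vol(S)\le\frac12\vol(U)$ and $|\partial_US|\le\phi\vol(S)$.
\end{definition}

\paragraph{Cheap Cut Computation.}
Our main technical result either finds cheap sets of substantial total volume, or finds a small set that meets every sparse set.

\begin{theorem}[Cheap cuts]\label{thm:cheap}
Let $G[U]$ have diameter at most $D$, where $D\ge1$ and $\vol(U)>0$. There is a $D\cdot B^{O(1)}$-round algorithm on $G[U]$ that w.h.p.\ returns one of the following.
\begin{itemize}
\item[(a)] Disjoint cheap sets of total volume at least $\vol(U)/B^8$.
\item[(b)] A set $T\subseteq U$ with $\vol(T)\le\phi^4\vol(U)$ such that no subset of $U\setminus T$ is sparse in $U$.
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{app:cheap}. It starts from a dichotomy in the style of Arora, Barak, and Steurer~\cite{ABS15}. Run a random walk for about $p^2/b$ steps. If many walks fail to spread over a $1/B$ fraction of the cluster, then we find many small cheap sets. For this we adapt the $\mathtt{Nibble}$ procedure of Spielman and Teng~\cite{ST13} and run many copies in parallel, as in~\cite{CPZ19,CS19}. We analyze it one size scale at a time, in the spirit of mixing bounds based on the conductance profile~\cite{LK99}, so that no logarithm is lost. If most walks do spread, then every sparse set avoiding the exceptional vertices is close to a subspace of dimension $B^{O(1)}$. Enumerating this subspace gives $2^{B^{O(1)}}$ \emph{candidates}, one of which nearly coincides with the sparse set.

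A candidate that is close to a sparse set can still have a much larger boundary. A sequential algorithm would repair each candidate by a flow computation~\cite{AL08}, as Arora, Ge, and Sinop do~\cite{AGS13}. The network cannot afford even one round per candidate.

The new step is to make the repair so local that it can be simulated from a sample. We use accelerated gradient descent~\cite{Nes05} with a Laplacian preconditioner, a combination applied to minimum cuts by Lee, Rao, and Srivastava~\cite{LRS13}. Here $O(p/b)$ iterations suffice. We replace the preconditioner by a matrix with $p^{O(1)}$ entries per row, sampled once for all candidates. The output at one vertex then depends on only $p^{O(p/b)}=B^{O(1)}$ others. As in the reduction of Parnas and Ron~\cite{PR07}, the cost of the output can be estimated from random neighborhoods. A sample of $B^{O(1)}$ neighborhoods is accurate for all candidates simultaneously, so the leader can search the list by itself.

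\paragraph{Trimming.}
Outcome (b) is turned into an expander at the loss of a constant factor. This is the trimming step of~\cite{SW19}, with the idea of growing sinks from~\cite{CMPS25}. Appendix~\ref{app:trim} has a short proof of the version we need.

\begin{theorem}[Trimming]\label{thm:trim}
Given $U$, $D$, and $T$ as in Theorem~\ref{thm:cheap}(b), a deterministic $D\cdot p^{O(1)}$-round algorithm on $G[U]$ finds $A\subseteq U$ with $\vol(U\setminus A)\le\phi\vol(U)$ and $\Phi(G\{A\})\ge\phi/4$.
\end{theorem}

\paragraph{Low Diameter Decomposition.}
We keep the diameter small with the following known result.

\begin{theorem}[{\cite[Theorem 4]{CS19}}]\label{thm:ldd}
For $\beta\in(0,1)$, a $\poly(\log n,1/\beta)$-round algorithm partitions the vertices of a network so that, w.h.p., each part induces a subgraph of diameter $O(\beta^{-2}\log^2n)$ and at most a $\beta$ fraction of the edges join different parts.
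\end{theorem}

\section{Expander Decomposition}\label{sec:decomp}

In this section we derive Theorem~\ref{thm:main} from Theorems~\ref{thm:cheap}--\ref{thm:ldd}. Set
\[
p=\lceil C_0\epsilon^{-1}\log n\rceil,\qquad d=\lceil2B^8\ln n\rceil,\qquad\beta=\epsilon/(3d).
\]
We construct an $(\epsilon,\phi/4)$-expander decomposition in $B^{O(1)}$ rounds, which is Theorem~\ref{thm:main} after rescaling $\phi$. Assume for now that $B<n$. The algorithm then makes $\poly(n)$ subroutine calls, and w.h.p.\ all of them succeed.

\paragraph{Algorithm.}
Isolated vertices are final clusters from the start. The other vertices form one \emph{active} cluster.

\begin{framed}
\noindent Repeat the following $d$ times.
\begin{enumerate}
\item Apply Theorem~\ref{thm:ldd} with parameter $\beta$ to $G[U]$ for each active cluster $U$, and replace $U$ by the resulting parts (\Remove{1}).
\item Apply Theorem~\ref{thm:cheap} to each active cluster $U$, in parallel.
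\begin{enumerate}
\item If it returns cheap sets, replace $U$ by these sets and by the rest of $U$ (\Remove{2}).
\item If it returns $T$, compute $A$ by Theorem~\ref{thm:trim}. Make $A$ a final cluster, and replace $U$ by $U\setminus A$ (\Remove{3}).
\end{enumerate}
\end{enumerate}
Empty clusters are discarded.
\end{framed}

\begin{lemma}
No cluster is active after $d$ iterations.
\end{lemma}
\begin{proof}
An active cluster created from $U$ in Step~2 has volume at most $(1-B^{-8})\vol(U)$. After $d$ iterations, an active cluster would therefore have volume at most $n^{-2}\vol(V)<1$.
\end{proof}

\paragraph{Conductance of the Clusters.}
Each final cluster is an isolated vertex or an output of Theorem~\ref{thm:trim}, so its conductance is at least $\phi/4$.

\paragraph{Number of Removed Edges.}
Each of the three kinds of removal costs at most $(\epsilon/3)|E|$ edges.
\begin{enumerate}
\item \Remove{1} costs at most $d\beta|E|=(\epsilon/3)|E|$ edges.
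\item Each edge lost to \Remove{2} is in $\partial_US$ for one of the cheap sets $S$. Charge the amount $C_1\phi\deg(v)\log(\vol(U)/\vol(S))$ to each $v\in S$. The volume of the cluster of $v$ never increases and stays in $[1,n^2]$, so the logarithms charged to $v$ sum to at most $2\log n$. The total is at most $4C_1\phi|E|\log n\le(\epsilon/3)|E|$.
\item One application of \Remove{3} costs at most $\vol(U\setminus A)\le\phi\vol(U)\le2\phi\vol(A)$ edges. Final clusters are disjoint, so the total is at most $4\phi|E|\le(\epsilon/3)|E|$.
\end{enumerate}

\paragraph{Round Complexity.}
The quantities $d$, $1/\beta$, and $\log n$ are all at most $B^{O(1)}$. The same is then true of the diameter of each cluster in Step~2, and of the total number of rounds.

\medskip
It remains to treat the case $B\ge n$. Here each connected component is collected at one of its vertices in $O(n^2)=B^{O(1)}$ rounds. That vertex splits off sparse sets until no cluster has one. Sparse sets are cheap, so the bound for \Remove{2} applies. This completes the proof of Theorem~\ref{thm:main}.

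\section{Optimality of the Conductance}\label{sec:optimal}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $a\ge0$ be the largest integer with $2a+1<1/\epsilon$, so that $a+1\ge1/(3\epsilon)$. Take a hypercube of any dimension $k\ge\log(1/\epsilon)$ and attach $ak$ leaves to each of its vertices. Then $n=2^k(1+ak)\le2^{3k}$.

The cube edges form a $1/(2a+1)>\epsilon$ fraction of all edges. So some cluster contains both endpoints of a cube edge, say in direction $i$. Split this cluster according to the $i$th coordinate, where a leaf has the coordinates of its neighbor. The crossing edges form a matching between cube vertices. If there are $j\ge1$ of them, each side has volume at least $j(a+1)k$. Hence $\phi\le1/((a+1)k)\le9\epsilon/\log n$.
\end{proof}

\section{Open Problems}

The natural goal is conductance $\Omega(\epsilon/\log n)$ for all $\epsilon$ in $\poly(1/\epsilon,\log n)$ rounds, and we have not reached it. Two parts of our algorithm are exponential in roughly $\sqrt{1/\phi}$: the dimension of the space of candidates, and the size of the neighborhoods used in cut improvement. Even a bound of $n^{o(1)}\poly(1/\epsilon)$ for all $\epsilon$ would be interesting.

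It is also open whether the optimal conductance can be attained by a fast deterministic algorithm, or with polynomial local computation. Our proof concerns cuts only, so it does not settle the question of~\cite{Ana26} about flow expansion.

\appendix
\section*{\huge Appendix}

\section{Cheap Cuts}\label{app:cheap}

This section proves Theorem~\ref{thm:cheap}. Fix the cluster $U$ and write $N=\vol(U)\le n^2$.

\paragraph{Terminology.}
We work in the standard \emph{expander split} of the cluster; see, e.g.,~\cite{CS20}. Fix an integer constant $\Delta\ge3$ such that, on any number of nodes, there is a multigraph of maximum degree at most $\Delta-1$ in which every set of $j$ nodes, with $j$ at most half of the total, has at least $j$ leaving edges. Replace each $v\in U$ by such a graph, its \emph{cloud}, with one node for each of the $\deg(v)$ edges at $v$. For each edge of $G[U]$, join its two nodes. The resulting graph $X$ has $N$ nodes and maximum degree at most $\Delta$. We say \emph{vertex} for $G$ and \emph{node} for $X$.

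For a node set $Y$, let $\partial Y$ be the set of edges of $X$ leaving $Y$, and let $\chi_Y$ be its indicator vector. For $S\subseteq U$, let $\hat S$ be the union of its clouds. Then $|\hat S|=\vol(S)$ and $|\partial\hat S|=|\partial_US|$. Let $\maj(Y)$ be the set of vertices with more than half of their cloud in $Y$. Disjoint node sets give disjoint vertex sets.

Put $C_2=10^5\Delta$ and $C_1=3C_2$. A node set $Y$ is \emph{good} if
\[
0<|Y|\le\tfrac23N\qquad\text{and}\qquad|\partial Y|\le C_2\,\phi\,|Y|\log(N/|Y|).
\]

\begin{lemma}\label{lem:maj}
If $Y$ is good, then $S=\maj(Y)$ is cheap and $\vol(S)\ge0.9|Y|$.
\end{lemma}
\begin{proof}
Let $a$ be the number of edges of $\partial Y$ inside clouds. Within each cloud, $Y\triangle\hat S$ is a smaller side of the cut induced by $Y$, so $|Y\triangle\hat S|\le a$. An edge of $\partial\hat S$ joins two clouds, and it either lies in $\partial Y$ or has an endpoint in $Y\triangle\hat S$. A node has at most one edge to another cloud. Hence $|\partial_US|\le(|\partial Y|-a)+a=|\partial Y|$.

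Since $p\ge C_0\log n$, we have $a\le|\partial Y|\le|Y|/10$. Thus $0.9|Y|\le\vol(S)\le1.1|Y|\le\frac34N$. It follows that $|Y|\log(N/|Y|)\le3\vol(S)\log(N/\vol(S))$, and $S$ is cheap.
\end{proof}

Let $L$ be the Laplacian of $X$, and let $P=I-L/(2\Delta)$. The matrix $P$ is symmetric and stochastic, and $0\preceq P\preceq I$. Unmarked norms are Euclidean or spectral. Minima, the positive part $(\cdot)_+$, and subtraction of a scalar act entrywise. Define
\begin{gather*}
\lambda=\frac{b^2}{p^2},\qquad J=\left\lceil\frac{2\log n}{b}\right\rceil,\qquad\theta_j=\frac{B^{j+1}}{N}\quad(0\le j\le J),\\
t_j=\left\lceil\frac{p^2}{bj^2}\right\rceil\quad(1\le j\le J),\qquad t=\sum_{j=1}^Jt_j,\qquad K=P^t .
\end{gather*}
We will use the following consequences of these definitions:
\begin{equation}\label{eq:par}
\frac{\phi}{\lambda}\le\frac1{40000},\qquad\lambda^2\le\phi,\qquad J\le p,\qquad\theta_J\ge1,\qquad t\le\frac{3p^2}{b}\le p^2,\qquad\lambda t\le3b .
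\end{equation}
The \emph{excess} of a node $x$ measures how far the walk from $x$ is from having spread:
\[
\exc(x)=\sum_y\bigl(K(x,y)-\theta_0\bigr)_+ .
\]

We also use the matrix Bernstein inequality~\cite{Tro12}. If $Z_i$ are independent symmetric $N\times N$ random matrices with $\|Z_i-\Expect Z_i\|\le a$ and $\|\sum_i\Expect Z_i^2\|\le v$, then
\begin{equation}\label{eq:bern}
\Prob\Bigl[\bigl\|\textstyle\sum_i(Z_i-\Expect Z_i)\bigr\|\ge u\Bigr]\le2N\exp\left(-\frac{u^2}{2v+2au/3}\right).
\end{equation}
Every event said below to hold w.h.p.\ fails with probability at most $(nB)^{O(1)}2^{-p}$. This is an arbitrarily small inverse polynomial in $n$ when $C_0$ is large.

\begin{framed}
\noindent{\bf Algorithm} $\mathtt{CheapCuts}(U)$
\begin{enumerate}
\item Run $\mathtt{Landmarks}$ (Section~\ref{app:land}), which marks a set $H$ of nodes.
\item If $|H|>\phi^5N$, run $\mathtt{ParallelNibble}$ (Section~\ref{app:nibble}), and return $\maj(Y)$ for each set $Y$ that it outputs.
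\item Otherwise, run $\mathtt{TestCandidates}$ (Section~\ref{app:test}). If it outputs a set $Y$, return $\maj(Y)$. If not, return the set $T$ of vertices with more than a $\phi$ fraction of their cloud in $H$.
\end{enumerate}
\end{framed}

\begin{proof}[Proof of Theorem~\ref{thm:cheap}]
By Lemmas~\ref{lem:parallel} and~\ref{lem:test} below, w.h.p.\ one of two things happens. Either the algorithm finds disjoint good sets of total size at least $2N/B^8$, and Lemma~\ref{lem:maj} gives outcome (a). Or it returns $T$, and $U\setminus T$ contains no sparse set. In that case $\vol(T)\le|H|/\phi\le\phi^4N$, which is outcome (b). Lemma~\ref{lem:impl} bounds the number of rounds.
\end{proof}

\subsection{Landmarks}\label{app:land}

Let $\bar K=\min(K,\theta_0)$. It is symmetric, and its row $x$ sums to $1-\exc(x)$. Each of its columns has squared norm at most $\min(\theta_0,1)$.

\begin{framed}
\noindent{\bf Algorithm} $\mathtt{Landmarks}$

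\medskip\noindent
Choose $r=B^{12}$ independent uniform nodes $y_1,\dots,y_r$. Let $M$ be the $N\times r$ matrix with $M(x,i)=\bar K(x,y_i)$. Let $H$ be the set of nodes $x$ with $1-\frac Nr\sum_iM(x,i)\ge2B^{-4}$.
\end{framed}

\begin{lemma}[Analysis of $\mathtt{Landmarks}$]\label{lem:land}
The following hold w.h.p.
\begin{enumerate}
\item We have $\exc(x)\ge B^{-4}$ for all $x\in H$, and $\exc(x)\le3B^{-4}$ for all $x\notin H$.
\item $\bar K^2\preceq\frac NrMM^\top+B^{-4}I$.
\end{enumerate}
\end{lemma}
\begin{proof}
For fixed $x$, the variables $N\cdot M(x,i)$ are independent, lie in $[0,B]$, and have mean $1-\exc(x)$. By Hoeffding's inequality, their average is within $B^{-4}$ of the mean except with probability $2\exp(-2B^2)$. This gives the first claim.

The matrix $\frac NrMM^\top$ has mean $\bar K^2$. It is a sum of $r$ independent positive semidefinite matrices, each of norm at most $N\theta_0/r=B^{-11}$. Apply \eqref{eq:bern} with $a=B^{-11}$, $v=B^{-10}$, and $u=B^{-4}$. The second claim fails with probability at most $2N\exp(-B^2/3)$.
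\end{proof}

From now on we assume both conclusions. Let $\mathcal A$ be the set of vectors in $[-N,N]^r$ whose entries are integer multiples of $1/(rB)$. Then $|\mathcal A|=(2NrB+1)^r\le2^{B^{13}}$. Each $\alpha\in\mathcal A$ defines a \emph{candidate}
\[
Z_\alpha=\{x\notin H:(M\alpha)(x)\ge1/2\}.
\]

\begin{lemma}[Candidates]\label{lem:cand}
Let $S\subseteq U\setminus T$ be sparse, and let $s=\vol(S)$. Then $s\ge N/(4B^3)$, and some $\alpha\in\mathcal A$ satisfies $|Z_\alpha\triangle\hat S|\le100(\phi/\lambda)s$.
\end{lemma}
\begin{proof}
Let $f=\chi_{\hat S}$, so that $\|f\|^2=s$ and $f^\top Lf\le\phi s$. Put $\delta=\sqrt{\phi/\lambda}$, and note that $2/B\le\sqrt\phi\le\delta\le1/200$. Let $R$ be the diagonal matrix that sets the coordinates in $H$ to zero and keeps the others. As $S$ avoids $T$, we have $\|f-Rf\|^2\le\phi s\le\delta^2s$.

Let $f'$ be the projection of $f$ on the eigenspaces of $L$ with eigenvalue at most $\lambda$. Then $\|f-f'\|^2\le f^\top Lf/\lambda\le\delta^2s$. On these eigenspaces, the eigenvalues of $K$ are at least
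\[
\bigl(1-\lambda/(2\Delta)\bigr)^t\ge2^{-\lambda t/\Delta}\ge1/B .
\]
So $f'=Kw$ for some $w$ with $\|w\|\le B\sqrt s$.

The matrix $R(K-\bar K)$ is nonnegative, with row sums at most $3B^{-4}$ and column sums at most $1$. Its norm is therefore at most $\sqrt3B^{-2}$. Combining these bounds,
\begin{equation}\label{eq:approx}
\|f-R\bar Kw\|\le\|f-Rf\|+\|R(f-f')\|+\|R(K-\bar K)w\|\le3\delta\sqrt s .
\end{equation}

\emph{The volume of $S$.} The vector $\bar KRf$ is nonnegative, with sum at most $s$ and entries at most $\theta_0s$. So its norm is at most $\sqrt{\theta_0}\,s$. By \eqref{eq:approx},
\[
s/2\le\langle f,R\bar Kw\rangle=\langle\bar KRf,w\rangle\le\sqrt{\theta_0}\,s\cdot B\sqrt s .
\]
Hence $s\ge1/(4\theta_0B^2)=N/(4B^3)$.

\emph{The candidate.} Let $\Gamma$ be the block matrix $[\sqrt{N/r}\,M\ \ B^{-2}I]$. Then $\Gamma\Gamma^\top$ is invertible, and $\Gamma\Gamma^\top\succeq\bar K^2$ by Lemma~\ref{lem:land}. The vector $\xi=\Gamma^\top(\Gamma\Gamma^\top)^{-1}\bar Kw$ satisfies $\Gamma\xi=\bar Kw$ and
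\[
\|\xi\|^2=w^\top\bar K(\Gamma\Gamma^\top)^{-1}\bar Kw\le\|w\|^2\le B^2s .
\]
Let $\alpha'$ be $\sqrt{N/r}$ times the first $r$ coordinates of $\xi$. Then $\|\alpha'\|\le N$ and $\|\bar Kw-M\alpha'\|\le\sqrt s/B$. Round the entries of $\alpha'$ toward zero to obtain $\alpha\in\mathcal A$. The columns of $M$ have norm at most $1$, so $\|M(\alpha-\alpha')\|\le1/B$. With \eqref{eq:approx}, this gives $\|f-RM\alpha\|\le5\delta\sqrt s$. Each node of $Z_\alpha\triangle\hat S$ contributes at least $1/4$ to $\|f-RM\alpha\|^2$, so there are at most $100\delta^2s$ such nodes.
\end{proof}

\subsection{Parallel Nibble}\label{app:nibble}

We next extract good sets from nodes of large excess. A \emph{scale} is an index $1\le j\le J$ with $\theta_{j-1}<1$. For $0\le j\le J$ let $\tau_j=\sum_{i>j}t_i$, so that $\tau_J=0$ and $\tau_0=t$. Given a scale $j$, put $\zeta=\theta_{j-1}/(2t)$, and define the truncated step $\tilde P(w)=(Pw-\zeta)_+$. The \emph{capped walk} from $x$ at scale $j$ is
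\[
w_0=\min\bigl(\tilde P^{\tau_j}(\chi_x),\,\theta_j\bigr),\qquad w_{i+1}=\tilde P(w_i)\quad(0\le i<t_j).
\]
Note that $0\le w_i\le\theta_j$ and $w_i\le P^{\tau_j+i}\chi_x$ entrywise.

\begin{lemma}[Analysis of the capped walk]\label{lem:nibble}
For every $x\in H$ there are a scale $j$ and an index $0\le i<t_j$ with the following property. If $\sigma$ is uniform in $[0,\theta_j^2)$ and $Y=\{y:w_i(y)^2>\sigma\}$, then
\[
\Expect|Y|\ge\frac1{B^6\theta_j}\qquad\text{and}\qquad\Expect|\partial Y|\le5\Delta\phi\,jb\cdot\Expect|Y| .
\]
\end{lemma}
\begin{proof}
Let $e_j=\|(P^{\tau_j}\chi_x-\theta_j)_+\|_1$. We have $e_J=0$ and $e_0=\exc(x)\ge B^{-4}$. So some $j\ge1$ has $e_{j-1}-e_j\ge B^{-5}$. This $j$ is a scale, because $e_{j-1}>0$. Let $u=\min(P^{\tau_j}\chi_x,\theta_j)$. The vectors $P^{t_j}u$ and $P^{\tau_{j-1}}\chi_x$ are at $\ell_1$-distance $e_j$, and hence
\[
\|(P^{t_j}u-\theta_{j-1})_+\|_1\ge e_{j-1}-e_j\ge B^{-5}.
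\]
Since $P$ is stochastic, each truncated step adds at most $\zeta$ to the entrywise error. Thus $w_{t_j}\ge P^{t_j}u-\theta_{j-1}/2$. For $z\ge0$ we have $(z+\theta_{j-1}/2)^2\ge\theta_{j-1}z$, and therefore
\[
\|w_{t_j}\|^2\ge\theta_{j-1}B^{-5}=\theta_jB^{-6}.
\]
On the other hand, $\|w_0\|^2\le\theta_j$. Write $\rho_i=w_i^\top Lw_i/\|w_i\|^2$. Then
\[
\|w_{i+1}\|^2\le\|Pw_i\|^2\le w_i^\top Pw_i\le e^{-\rho_i/(2\Delta)}\|w_i\|^2 .
\]
So $\sum_{i<t_j}\rho_i\le12\Delta\ln B\le9\Delta b$, and some $i<t_j$ has $\rho_i\le9\Delta b/t_j\le9\Delta(\phi jb)^2$.

For this $i$ we have $\Expect|Y|=\|w_i\|^2/\theta_j^2\ge\|w_{t_j}\|^2/\theta_j^2\ge1/(B^6\theta_j)$. By the Cauchy--Schwarz inequality,
\[
\theta_j^2\,\Expect|\partial Y|=\sum_{\{y,z\}\in E(X)}|w_i(y)^2-w_i(z)^2|\le\sqrt{2\Delta\rho_i}\,\|w_i\|^2\le5\Delta\phi\,jb\,\|w_i\|^2 .\qedhere
\]
\end{proof}

A capped walk \emph{touches} a node if it gives the node a positive value at some step, including the steps before the cap. All touched nodes lie in
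\[
\reach(x)=\{y:P^i(x,y)\ge\zeta\text{ for some }0\le i\le t\}.
\]
This set has at most $(t+1)/\zeta\le\Lambda_j$ nodes, where $\Lambda_j=4t^2/\theta_{j-1}$. Since $P$ is symmetric, $y\in\reach(x)$ if and only if $x\in\reach(y)$.

\begin{framed}
\noindent{\bf Algorithm} $\mathtt{ParallelNibble}$

\medskip\noindent
For each scale $j$, run $B^9$ independent trials of the following.
\begin{enumerate}
\item Each node independently becomes a \emph{source} with probability $\phi/\Lambda_j$.
\item Each source $x$ draws $i\in\{0,\dots,t_j-1\}$ and $\sigma\in[0,\theta_j^2)$ uniformly. It runs its capped walk and defines $Y_x=\{y:w_i(y)^2>\sigma\}$.
\item Obtain $Y'_x$ from $Y_x$ by deleting the nodes touched by the walk of another source.
\item If the good sets among the $Y'_x$ have total size at least $2N/B^8$, output them and stop.
\end{enumerate}
\end{framed}

\begin{lemma}[Analysis of $\mathtt{ParallelNibble}$]\label{lem:parallel}
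If $|H|>\phi^5N$, then w.h.p.\ the algorithm outputs disjoint good sets of total size at least $2N/B^8$.
\end{lemma}
\begin{proof}
The sets $Y'_x$ of one trial are disjoint by Step~3. Fix a scale $j$ that Lemma~\ref{lem:nibble} assigns to at least $\phi^5N/J$ nodes, and consider one trial at this scale. Let $x$ be one of these nodes. Condition on $x$ being a source and drawing the index $i$ from Lemma~\ref{lem:nibble}. This event has probability at least $\phi/(\Lambda_jt)$.

A node $y\in Y_x$ is deleted only if $\reach(y)$ contains another source. Whatever the value of $\sigma$, this has probability at most $\phi$. Each deletion adds at most $\Delta$ boundary edges. Hence
\[
\Expect|Y'_x|\ge(1-\phi)\,\Expect|Y_x|\qquad\text{and}\qquad\Expect|\partial Y'_x|\le6\Delta\phi\,jb\cdot\Expect|Y_x| .
\]
We have $|Y'_x|\le\Lambda_j=4t^2N/B^j$, so a nonempty $Y'_x$ satisfies $\log(N/|Y'_x|)\ge jb/2$. Consequently, if $Y'_x$ is not good, then $|\partial Y'_x|\ge24\Delta\phi\,jb\,|Y'_x|$. Such outcomes contribute at most $\Expect|Y_x|/4$ to $\Expect|Y'_x|$. The good outcomes thus contribute at least $\Expect|Y_x|/2\ge1/(2B^6\theta_j)$.

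Summing over $x$, the expected total size of the good sets in the trial is at least
\[
\frac{\phi^5N}{J}\cdot\frac{\phi}{\Lambda_jt}\cdot\frac1{2B^6\theta_j}=\frac{\phi^6N}{8Jt^3B^7}\ge\frac{4N}{B^8}.
\]
The total size never exceeds $N$, so the trial succeeds with probability at least $2/B^8$. All $B^9$ trials fail with probability at most $e^{-2B}$.
\end{proof}

\subsection{Local Cut Improvement}\label{app:improve}

We now show how to repair a single candidate. Define the smoothed absolute value
\[
\psi(z)=\begin{cases}z^2/(2\lambda)&\text{if }|z|\le\lambda,\\|z|-\lambda/2&\text{otherwise.}\end{cases}
\]
It is convex, its derivative is $(1/\lambda)$-Lipschitz, and $|z|-\lambda/2\le\psi(z)\le|z|$. For a node set $Z$ and a vector $h$, let
\[
F_Z(h)=\sum_{\{x,y\}\in E(X)}\psi\bigl(h(x)-h(y)\bigr)+\frac\lambda2\|h-\chi_Z\|^2 .
\]
This function is convex. With $\Sigma=L/\lambda+\lambda I$, which does not depend on $Z$, it satisfies
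\begin{equation}\label{eq:smooth}
F_Z(h+v)\le F_Z(h)+\langle\nabla F_Z(h),v\rangle+\tfrac12v^\top\Sigma v .
\end{equation}

\begin{lemma}[Rounding]\label{lem:round}
Suppose $0<|Z|\le0.6N$ and $F_Z(h)\le100\phi|Z|$. Then one of the sets
\[
Y_i=\{x:h(x)>1/3+i/(3p)\},\qquad0\le i<p,
\]
is good, and all of them have size at least $0.9|Z|$.
\end{lemma}
\begin{proof}
Write $F=F_Z(h)$. Call a node $x$ \emph{moved} if $|h(x)-\chi_Z(x)|\ge1/4$. There are at most $32F/\lambda$ moved nodes, which is at most $0.1|Z|$ by \eqref{eq:par}. All nodes of $Y_i\triangle Z$ are moved, so $0.9|Z|\le|Y_i|\le0.66N$.

Choose $i$ uniformly. Consider an edge $\{x,y\}$, and let $z=h(x)-h(y)$. The edge is in $\partial Y_i$ with probability at most $3|z|+\phi\le3\psi(z)+\frac52\lambda$. If neither endpoint is moved, the edge can be cut only when $|z|\ge1/2$. Then $3\psi(z)\ge1$, so for such an edge the probability is at most $3\psi(z)$. Therefore
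\[
\Expect|\partial Y_i|\le3F+\tfrac52\lambda\cdot\Delta\cdot\frac{32F}{\lambda}\le81\Delta F .
\]
Some $i$ thus has $|\partial Y_i|\le9000\Delta\phi|Y_i|$. Since $\log(N/|Y_i|)>1/2$, this set is good.
\end{proof}

\paragraph{A Sparse Preconditioner.}
Put $\gamma=(1+2\Delta/\lambda^2)^{-1}\ge p^{-3}$, and let
\[
Q=\lambda\Sigma^{-1}=(I+L/\lambda^2)^{-1}=\gamma\sum_{i\ge0}(1-\gamma)^iP^i .
\]
Row $x$ of $Q$ is the distribution of the endpoint of a $P$-walk from $x$ that stops with probability $\gamma$ before each step. The matrix $Q$ is symmetric and stochastic, and $Q\succeq\gamma I$.

Start $q=p^8$ independent walks of this kind from every node. A walk from $x$ to $y$ contributes the matrix $(\chi_x\chi_y^\top+\chi_y\chi_x^\top)/(2q)$. Let $\tilde Q$ be the sum of all contributions, and let $W=\frac2{3\lambda}\tilde Q$. The \emph{overlay} is the graph consisting of the edges of $X$ and the pairs $\{x,y\}$ with $W(x,y)\ne0$.

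\begin{lemma}\label{lem:precond}
W.h.p., $W$ is positive definite, $\Sigma\preceq W^{-1}\preceq3\Sigma$, and the overlay has maximum degree at most $p^9$.
\end{lemma}
\begin{proof}
We have $\Expect\tilde Q=Q$. The contribution of a walk from $x$ to $y$ has norm at most $1/q$, and its square is at most $(\chi_x\chi_x^\top+\chi_y\chi_y^\top)/(2q^2)$ in the order $\preceq$. As $Q$ is doubly stochastic, the expected squares sum to at most $I/q$. Apply \eqref{eq:bern} with $a=2/q$, $v=1/q$, and $u=\gamma/2$. Except with probability $2N\exp(-p^2/12)$, we get $\|\tilde Q-Q\|\le\gamma/2$. Then $\frac12Q\preceq\tilde Q\preceq\frac32Q$, that is, $\frac13\Sigma^{-1}\preceq W\preceq\Sigma^{-1}$.

The expected number of walks ending at a node is $q$. By a Chernoff bound, w.h.p.\ it is at most $2q$ at every node. The degree of the overlay is then at most $3q+\Delta\le p^9$.
\end{proof}

From now on we assume the conclusions of Lemma~\ref{lem:precond}. Let $\ell=\lceil4p/b\rceil=\lceil4/\sqrt\lambda\,\rceil$.

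\begin{framed}
\noindent{\bf Algorithm} $\mathtt{Improve}(Z)$

\medskip\noindent
Start with $h_0=z_0=0$. For $i=0,\dots,\ell-1$, compute
\begin{align*}
v_i&=\tfrac i{i+2}h_i+\tfrac2{i+2}z_i,&g_i&=\nabla F_Z(v_i),\\
h_{i+1}&=v_i-Wg_i,&z_{i+1}&=z_i-\tfrac{i+1}2Wg_i .
\end{align*}
Return the vector $h_Z$ obtained by clipping each entry of $h_\ell$ to $[0,1]$.
\end{framed}

\begin{lemma}[Analysis of $\mathtt{Improve}$]\label{lem:improve}
Let $S$ be sparse, with $s=\vol(S)$. If $|Z\triangle\hat S|\le100(\phi/\lambda)s$, then $F_Z(h_Z)\le52\phi s$.
\end{lemma}
\begin{proof}
Write $F=F_Z$ and $f=\chi_{\hat S}$. Then $F(f)\le\phi s+\frac\lambda2|Z\triangle\hat S|\le51\phi s$. We carry out the usual analysis of accelerated gradient descent in the norm $\|v\|_*^2=v^\top W^{-1}v$.

Let $a_i=(i+1)/2$ and $\omega_i=i(i+1)/4$. Then $\omega_{i+1}=\omega_i+a_i\ge a_i^2$ and $\omega_{i+1}v_i=\omega_ih_i+a_iz_i$. We have the three relations
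\begin{gather*}
F(h_{i+1})\le F(v_i)-\tfrac12g_i^\top Wg_i,\\
\omega_{i+1}F(v_i)\le\omega_iF(h_i)+a_iF(f)+a_i\langle g_i,z_i-f\rangle,\\
\tfrac12\|z_i-f\|_*^2-\tfrac12\|z_{i+1}-f\|_*^2=a_i\langle g_i,z_i-f\rangle-\tfrac12a_i^2\,g_i^\top Wg_i .
\end{gather*}
The first follows from \eqref{eq:smooth} and $\Sigma\preceq W^{-1}$, the second from convexity, and the third by expanding the square. Together they show that $\omega_i(F(h_i)-F(f))+\frac12\|z_i-f\|_*^2$ is nonincreasing in $i$. Hence $F(h_\ell)-F(f)\le2\|f\|_*^2/\ell^2$.

By Lemma~\ref{lem:precond} and \eqref{eq:par},
\[
\|f\|_*^2\le3f^\top\Sigma f\le3(\phi/\lambda+\lambda)s\le6(\phi/\lambda)s .
\]
As $\ell^2\ge16/\lambda$, we obtain $F(h_\ell)\le F(f)+\phi s$. Clipping does not increase any term of $F$.
\end{proof}

We can write $F_Z(h_Z)=\sum_xc_Z(x)$, where
\[
c_Z(x)=\frac12\sum_{\{x,y\}\in E(X)}\psi\bigl(h_Z(x)-h_Z(y)\bigr)+\frac\lambda2\bigl(h_Z(x)-\chi_Z(x)\bigr)^2\in[0,\Delta]
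\]
and the sum is over the edges at $x$. The \emph{record} of a node consists of its name, its edges in $X$, its rows of $M$ and $W$, and whether it belongs to $H$. The \emph{view} of $x$ consists of the records of all nodes within distance $2\ell+1$ of $x$ in the overlay.

\begin{lemma}[Locality]\label{lem:local}
The view of $x$ has at most $B$ records. It determines $\chi_{Z_\alpha}(x)$, $h_{Z_\alpha}(x)$, and $c_{Z_\alpha}(x)$ for every $\alpha\in\mathcal A$.
\end{lemma}
\begin{proof}
Given $\alpha$, the record of a node determines whether the node is in $Z_\alpha$. One iteration of $\mathtt{Improve}$ uses one overlay hop for the gradient and one for the multiplication by $W$. Computing $c_Z$ uses one more hop. Since $2\ell+2\le12p/b$ and $b^2\ge40000\,p\log p$, the number of records is at most $p^{9(2\ell+2)}\le2^{108(p\log p)/b}\le B$.
\end{proof}

\subsection{Testing All Candidates}\label{app:test}

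Let one vertex of $U$ be the \emph{leader}.

\begin{framed}
\noindent{\bf Algorithm} $\mathtt{TestCandidates}$
\begin{enumerate}
\item Sample $W$, and let every node learn its view.
\item Choose $r'=B^{24}$ fresh independent uniform nodes $x_1,\dots,x_{r'}$, and send their views to the leader.
\item For every $\alpha\in\mathcal A$, the leader computes
\[
s_\alpha=\frac N{r'}\sum_i\chi_{Z_\alpha}(x_i)\qquad\text{and}\qquad F_\alpha=\frac N{r'}\sum_ic_{Z_\alpha}(x_i).
\]
It \emph{accepts} $\alpha$ if $N/B^4\le s_\alpha\le0.55N$ and $F_\alpha\le70\phi s_\alpha$.
\item If no $\alpha$ is accepted, output nothing. Otherwise, the leader broadcasts one accepted $\alpha$. Output a good set among the sets $Y_i$ that Lemma~\ref{lem:round} defines for $h=h_{Z_\alpha}$.
\end{enumerate}
\end{framed}

By Lemma~\ref{lem:local}, Step~3 needs no communication.

\begin{lemma}[Analysis of $\mathtt{TestCandidates}$]\label{lem:test}
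W.h.p., either the algorithm outputs a good set of size at least $2N/B^8$, or it outputs nothing and $U\setminus T$ contains no sparse set.
\end{lemma}
\begin{proof}
Fix $M$, $H$, and $W$. The values $s_\alpha$ and $F_\alpha$ are unbiased estimates of $|Z_\alpha|$ and $F_{Z_\alpha}(h_{Z_\alpha})$. By Hoeffding's inequality, a given estimate errs by more than $\phi N/B^4$ with probability at most
\[
2\exp\bigl(-2r'\phi^2B^{-8}/\Delta^2\bigr)\le2\exp(-B^{15}).
\]
Since $|\mathcal A|\le2^{B^{13}}$, w.h.p.\ all the errors are at most $\phi N/B^4$. Assume this.

Suppose $\alpha$ is accepted, and let $Z=Z_\alpha$. Both errors are at most $\phi s_\alpha$. So $N/(2B^4)\le|Z|\le0.6N$ and $F_Z(h_Z)\le71\phi s_\alpha\le100\phi|Z|$. By Lemma~\ref{lem:round}, Step~4 outputs a good set of size at least $0.9|Z|\ge2N/B^8$.

It remains to show that some $\alpha$ is accepted whenever $U\setminus T$ contains a sparse set $S$. Let $s=\vol(S)$, and take $\alpha$ from Lemma~\ref{lem:cand}. We have $2N/B^4\le s\le N/2$, so both errors are at most $\phi s$. By \eqref{eq:par}, $|Z_\alpha\triangle\hat S|\le s/400$, and hence $0.98s\le s_\alpha\le1.02s$. Lemma~\ref{lem:improve} gives $F_\alpha\le53\phi s\le70\phi s_\alpha$. So $\alpha$ is accepted.
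\end{proof}

\subsection{Distributed Implementation}

\begin{lemma}[Implementation of $\mathtt{CheapCuts}$]\label{lem:impl}
W.h.p., $\mathtt{CheapCuts}(U)$ runs in $D\cdot B^{O(1)}$ rounds and uses only edges of $G[U]$.
\end{lemma}
\begin{proof}
Each vertex simulates its cloud, so a round in $X$ costs one round in $G[U]$. In $O(D)$ rounds we elect the leader, build a BFS tree, compute $N$, and name the nodes $1,\dots,N$. The leader then samples nodes by broadcasting random names. A global sum takes $O(D)$ rounds, and moving $B^{O(1)}$ bits to or from the leader takes $D\cdot B^{O(1)}$ rounds.

\paragraph{Landmarks.}
The $r$ vectors $P^t\chi_{y_i}$ are computed one after another, by $t$ exchanges between neighbors each. All values are multiples of $(2\Delta)^{-t}$, so they are represented exactly by $p^{O(1)}$ bits. Each node thereby learns its row of $M$ and whether it is in $H$.

\paragraph{Parallel Nibble.}
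The cap $\theta_j$ and all values of a capped walk are multiples of $1/\kappa$, where $\kappa=2tN(2\Delta)^t$. Drawing $\sigma$ uniformly from the multiples of $\kappa^{-2}$ in $[0,\theta_j^2)$ therefore leaves the distribution of $Y_x$ unchanged. So $p^{O(1)}$ bits per number suffice.

A node sends its value in a walk, tagged with the source, only when the value is positive. A node $y$ is touched only by sources in $\reach(y)$. Their expected number is at most $1$, so there are fewer than $p$ of them except with probability $1/p!$. Each touched node other than the source picks as its parent a neighbor that was touched at an earlier step. This defines a tree of depth at most $t$ for each source, and each node is in at most $p$ trees. The source $x$ uses its tree to announce $i$ and $\sigma$, to compute $|Y'_x|$ and $|\partial Y'_x|$, and to announce whether $Y'_x$ is good. A trial takes $p^{O(1)}+O(D)$ rounds, and there are at most $JB^9$ trials.

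\paragraph{Testing the Candidates.}
Each walk defining $W$ has more than $p^5$ steps with probability at most $e^{-p^2}$. At any given step, the expected number of running walks at a node is at most $q$. By a Chernoff bound, w.h.p.\ it never exceeds $2q$. So all walks are run in $p^{O(1)}$ rounds. The nodes remember the routes. Replaying them forward and backward simulates one round of the overlay in $p^{O(1)}$ rounds.

A record has $B^{O(1)}$ bits, since only the nonzero entries of $W$ are listed. By Lemma~\ref{lem:local}, flooding the records for $2\ell+1$ hops gives every node its view in $B^{O(1)}$ rounds. The sampled views and the vector $\alpha$ have $B^{O(1)}$ bits in total. Once $\alpha$ is known, each node computes its entry of $h_{Z_\alpha}$ from its view. Finally, the $p$ sets $Y_i$ are checked with $2p$ global sums.
\end{proof}

\section{Trimming}\label{app:trim}

This section proves Theorem~\ref{thm:trim}. The algorithm is a push-relabel procedure that follows~\cite{SW19,CMPS25}.

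Let $c=p^2$. We maintain a set $A$, initially $U\setminus T$, and an integral flow on $G[A]$, initially zero. The net flow on an edge is at most $c$ in either direction. In addition, each edge of $E(A,U\setminus A)$ delivers $c$ units to its endpoint in $A$. Vertices may absorb units. The \emph{surplus} of $v\in A$ is the amount delivered to it, plus its net inflow, minus the amount it has absorbed. The surplus will always be nonnegative, and it is at most $c\deg(v)$.

We repeat the following phase until the total surplus is zero.

\begin{framed}
\noindent{\bf Algorithm} $\mathtt{TrimPhase}$

\medskip\noindent
Give each $v\in A$ height $0$ and a new allowance of $\deg(v)$ units. Let $h=8c$.
\begin{enumerate}
\item Run $12ch$ pulses. In a pulse, all vertices of height less than $h$ act simultaneously, using the heights and surpluses from the start of the pulse. Such a vertex
\begin{enumerate}
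\item absorbs as much of its surplus as its remaining allowance permits;
\item pushes as much of the rest as the capacities permit to neighbors in $A$ whose height is exactly one less than its own;
\item raises its height by one if some of that surplus is still left.
\end{enumerate}
\item Choose $1\le j\le h$ such that the vertices of height exactly $j$ have the least volume. Remove all vertices of height at least $j$ from $A$, and discard their surplus.
\end{enumerate}
\end{framed}

\begin{lemma}[Analysis of $\mathtt{TrimPhase}$]\label{lem:phase}
A phase that starts with total surplus $\Xi$ removes volume at most $\Xi$ and ends with total surplus at most $\Xi/2$.
\end{lemma}
\begin{proof}
A vertex of positive height has used up its allowance. So these vertices have total volume at most $\Xi$, which gives the first claim. It also shows that the level chosen in Step~2 has volume at most $\Xi/h$.

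We claim that if $u$ is at least two higher than its neighbor $v$, then the edge carries $c$ units from $u$ to $v$. Indeed, the height difference grows from one to two only when $u$ rises, and $u$ saturates the edge in that pulse. Nothing is pushed along the edge while the difference is at least two.

Call a unit of surplus \emph{active} if its vertex has height less than $h$. The number of active units never increases during Step~1. In each pulse, every active unit is absorbed, is pushed down one level, or rises one level with its vertex. A rise of $v$ lifts at most $c\deg(v)$ units, including those that have just arrived. So units rise at most $ch\Xi$ times in total. They start at height $0$, so they are also pushed down at most $ch\Xi$ times. At most $\Xi$ units are absorbed. The numbers of active units in all pulses thus sum to at most $3ch\Xi$, and at most $\Xi/4$ units are active after $12ch$ pulses.

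Step~2 discards all inactive units. Consider an edge from a removed vertex $u$ to a remaining vertex $v$. Its flow is replaced by a delivery of $c$ units, which increases the surplus of $v$ by an amount between $0$ and $2c$. By the claim, the amount is $0$ unless $u$ has height exactly $j$. The new total surplus is therefore at most $\Xi/4+2c\,\Xi/h=\Xi/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trim}]
The total surplus is an integer, and initially it is at most $c\vol(T)\le n^2$. By Lemma~\ref{lem:phase}, there are at most $1+2\log n\le p/2$ phases. Each takes $D\cdot p^{O(1)}$ rounds, using a BFS tree of $G[U]$ for Step~2 and for the termination test. The same lemma gives
\[
\vol(U\setminus A)\le(1+2c)\vol(T)\le3\phi^2\vol(U)\le\phi\vol(U).
\]

Let $S$ be a subset of the final set $A$ with $0<\vol(S)\le\vol(A)/2$. The vertices of $S$ have no surplus, and they have absorbed at most $(p/2)\vol(S)$ units. The rest of what is delivered to $S$ flows into $A\setminus S$. Dividing by $c$, we get
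\[
|E(S,U\setminus A)|\le|\partial_AS|+(\phi/2)\vol(S).
\]
Since $S\subseteq U\setminus T$, the set $S$ is not sparse in $U$. Hence
\[
\phi\vol(S)<|\partial_US|=|\partial_AS|+|E(S,U\setminus A)|\le2|\partial_AS|+(\phi/2)\vol(S),
\]
and so $|\partial_AS|\ge(\phi/4)\vol(S)$.
\end{proof}

\end{document}
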